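\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\alg}{\ensuremath{\mathbb{A}}\xspace}
\newcommand{\off}{\ensuremath{\mathbb{O}}\xspace}
\newcommand{\equi}{\textsc{Equi}\xspace}
\newcommand{\laps}{\textsc{Laps}\xspace}
\newcommand{\freeze}{\textsc{Freeze}\xspace}
\newcommand{\eps}{\varepsilon}

\title{Scheduling in the Dark without Extra Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In non-clairvoyant scheduling with speedup curves, $n$ jobs arrive over
  time and share a set of processors. The ability of a job to use several
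  processors may change arbitrarily during its execution, and the scheduler
  observes only arrivals and completions. The objective is the total flow
  time. In 1999, Edmonds proved that every randomized algorithm has
  competitive ratio $\Omega(\sqrt n)$. The standard algorithms have ratios
  that are linear or almost linear in $n$ unless their processors are faster
  than those of the adversary.

  We close this gap with a deterministic algorithm that is
  $O(\sqrt n)$-competitive without extra speed. It needs no knowledge of the
  number of jobs, their sizes, or their speedup curves. Hence, the optimal
  competitive ratio is $\Theta(\sqrt n)$, with or without randomization.
  This differs from non-clairvoyant scheduling on a single machine, where
  randomization reduces the ratio from polynomial to logarithmic.

  We also show that the lower bound continues to hold for algorithms that
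  receive $o(\sqrt n)$ bits of advice about the input.
\end{abstract}

\section{Introduction}

In the problem of scheduling with speedup curves~\cite{ECBD03,Edmonds00},
$n$ jobs compete for a divisible pool of processors, whose total capacity we
normalize to~$1$. Job $j$ has a release time $r_j$ and consists of a finite,
non-empty sequence of phases. Each phase has a positive amount of work and a
\emph{speedup curve} $\Gamma\colon[0,1]\to[0,\infty)$. While the job holds a
share $x$ of the capacity, the work of its current phase is done at rate
$\Gamma(x)$. The curves are arbitrary, except that $\Gamma(x)$ is
non-decreasing, and that $\Gamma(x)/x$ is positive and non-increasing for
$x>0$. Thus, additional processors never slow a job down and never make it
more efficient. A phase is \emph{parallel} if $\Gamma(x)=x$ and
\emph{sequential} if $\Gamma(x)=1$ for all $x$.

A job is \emph{alive} from its release until its last phase is completed, and
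the length of this interval is its \emph{flow time}. At each moment, a
schedule assigns shares of total size at most~$1$ to the alive jobs. The
\emph{service} that a job receives is the integral of its share over time. The
goal is to minimize the sum of the flow times.

An online algorithm is \emph{non-clairvoyant} if it is told only when jobs
arrive and when they are completed. In particular, it cannot see whether the
processors that it gives to a job are of any use. Edmonds~\cite{Edmonds00}
calls this scheduling in the dark. We write $\alg(\sigma)$ for the total flow
time of an algorithm \alg on the input $\sigma$, and $\opt(\sigma)$ for the
infimum over all schedules. The algorithm is \emph{$c(n)$-competitive} if
$\alg(\sigma)\le c(n)\cdot\opt(\sigma)$ for all $n$ and all inputs $\sigma$
with at most $n$ jobs. For a randomized algorithm, the input is fixed in
advance and $\alg(\sigma)$ is replaced by its expectation.

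\subsection{Algorithms for a single machine}

If all phases are parallel, we obtain the classic non-clairvoyant problem on
one machine. Motwani, Phillips, and Torng~\cite{MPT94} proved lower bounds of
$\Omega(n^{1/3})$ for deterministic and $\Omega(\log n)$ for randomized
algorithms. Kalyanasundaram and Pruhs~\cite{KP03} introduced a randomized
multilevel feedback algorithm, and Becchetti and Leonardi~\cite{BL04} obtained
the optimal ratio $O(\log n)$ with such an algorithm. Upper and lower bounds in
terms of $n$ for deterministic algorithms were given recently in~\cite{Det26},
together with an extension of the algorithms to identical machines. In these
models, the scheduler knows how much work its service accomplishes.

\subsection{Algorithms for arbitrary speedup curves}

The algorithm \equi divides the capacity equally among the alive jobs. It has
a constant competitive ratio if all jobs are released together~\cite{ECBD03}.
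With release times, its ratio is $\Omega(n/\log n)$, already for parallel
jobs~\cite{MPT94}. Edmonds~\cite{Edmonds00} showed that, once sequential jobs
are allowed as well, every randomized algorithm has ratio $\Omega(\sqrt n)$. On
the other hand, every algorithm that hands out the full capacity whenever some
job is alive is $O(n)$-competitive; see Lemma~\ref{lem:length}. To our
knowledge, no upper bound of the form $O(n^{1-\delta})$ with $\delta>0$ was
known, even for randomized algorithms.

\subsection{Algorithms with extra speed}

Later work has mostly used resource augmentation~\cite{KP00}, where the online
algorithm has faster processors than the schedule it is compared to. For every
fixed $\eps>0$, \equi has a constant ratio with speed
$2+\eps$~\cite{Edmonds00}. The algorithm \laps of Edmonds and
Pruhs~\cite{EP12} divides the capacity equally among a fixed fraction of the
alive jobs, namely those that arrived last. It has a constant ratio with speed
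$1+\eps$. There are also results with extra speed for precedence
constraints~\cite{RS08} and for other norms of the flow times~\cite{EIM11}. The
guarantees of this kind become unbounded as the extra speed tends to zero, so
they leave the ratio of the original problem open. Further background can be
found in the survey~\cite{PST04}.

\subsection{Contributions}

We determine the competitive ratio of non-clairvoyant scheduling with speedup
curves up to a constant factor.

Our main result, Theorem~\ref{thm:upper}, is a deterministic
$O(\sqrt n)$-competitive algorithm, \freeze. It runs at the same speed as the
adversary and is given no parameters of the input. It matches the lower bound
of Edmonds, so randomization can gain at most a constant factor. We have made
no attempt to optimize the constant, which is large.

For completeness, Section~\ref{sec:lower} contains a proof of the lower bound.
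Our version fails only with exponentially small probability, and therefore it
also applies to algorithms with $o(\sqrt n)$ bits of advice.

\subsection{Techniques}

A non-clairvoyant algorithm cannot avoid falling behind an offline schedule,
and without extra speed it may never catch up. This is harmless as long as the
missing work belongs to a few long jobs. The danger is that the algorithm
serves these jobs while shorter ones arrive. The same amount of missing work is
then spread over more and more jobs, which is what happens to \equi. Giving
priority to recent jobs leads to two other difficulties. If only a few jobs are
served, a single sequential job can waste much of the capacity. Moreover, the
jobs that are set aside may be almost finished, and such jobs can pile up.

Our algorithm balances these effects separately for each power of two, $k$. It
keeps an estimate $G$ of the optimal cost and works in rounds. The jobs that are
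present at the beginning of a round may receive service $G/k^2$ each. After
that, they are frozen for as long as at least $k$ later jobs are alive. There
are $O(k)$ of the earlier jobs, so they can pass on only $O(G/k)$ missing work.
While they are frozen, no share exceeds $1/k$, so only $O(\opt/k)$ service is
wasted. If $G=O(\opt)$, it follows that all but $O(k)$ jobs lack only
$O(\opt/k^2)$ useful service. A long queue then implies a high rate of
completions, and with $n$ jobs in total it cannot last long.

The estimate is raised whenever too many of the earlier jobs survive their
allowance. The main step of the analysis is to show that this cannot push $G$
beyond $O(\opt)$. For this, we use the rounds for $k/2$ to limit how many jobs
can survive twenty consecutive rounds for $k$.

Sharing equally among the latest arrivals is taken from \laps~\cite{EP12}, and
setting a job aside after a bounded amount of service is familiar from
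multilevel feedback~\cite{KP03}. The comparison of shares in
Section~\ref{sec:compare} is the argument by which Edmonds~\cite{Edmonds00}
reduces arbitrary curves to parallel and sequential phases.

\section{Productive and wasted time}\label{sec:compare}

In this section, we isolate what we need to know about speedup curves. Fix a
set of jobs and two schedules that complete them: the schedule of an online
algorithm \alg, and an arbitrary offline schedule \off. Let $C_j^*$ be the
completion time of job $j$ in \off, and let $F=\sum_j(C^*_j-r_j)$. We say that
\alg \emph{serves} a job when it gives the job a positive share.

\begin{lemma}\label{lem:split}
  For each job $j$, the moments at which \alg serves $j$ can be classified as
  \emph{productive} or \emph{wasted} for $j$, such that the following hold.
  \begin{itemize}
  \item[I] The wasted time, summed over all jobs, is at most $2F$.
  \item[II] All productive moments of $j$ are later than $C^*_j$.
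  \item[III] The service $p_j$ that $j$ receives at its productive moments is
    at most the service that $j$ receives in \off.
  \end{itemize}
\end{lemma}

\begin{proof}
  View the work of $j$ as an interval, and let $\Gamma_w$ be the curve of the
  phase containing the point $w$. In each schedule, almost every point $w$ is
  processed at a unique moment and at a positive rate. Let $a(w)$ and $o(w)$ be
  the shares that \alg and \off use for it. A moment at which \alg serves $j$
  and processes $w$ is called wasted if it is no later than $C^*_j$, or if
  $a(w)\ge o(w)$. Otherwise, it is productive. This gives Property~II.

  The moments of the first kind take time at most $C^*_j-r_j$. Since
  $\Gamma_w$ is non-decreasing, those of the second kind take time at most
  \[
    \int_{a\ge o}\frac{dw}{\Gamma_w(a(w))}
    \le\int\frac{dw}{\Gamma_w(o(w))}\le C^*_j-r_j .
  \]
  Summing over $j$ gives Property~I. Since $x/\Gamma_w(x)$ is non-decreasing,
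  \[
    p_j\le\int_{0<a<o}\frac{a(w)}{\Gamma_w(a(w))}\,dw
    \le\int\frac{o(w)}{\Gamma_w(o(w))}\,dw .
  \]
  The last integral is the service of $j$ in \off, which gives Property~III.
\end{proof}

We call service productive or wasted according to the moment at which it is
given.

\begin{definition}
  The \emph{debt} $q_j(t)$ of job $j$ at time $t$ is the productive service
  that $j$ receives after time $t$.
\end{definition}

Thus, $q_j$ decreases continuously from $p_j$ to $0$. Debts are used only in
the analysis. Since no share exceeds~$1$, Property~III implies
\begin{equation}\label{eq:total}
  \sum_j p_j\le F .
\end{equation}

\begin{lemma}\label{lem:length}
  The total time during which \alg hands out the full capacity is at most $3F$.
\end{lemma}

\begin{proof}
  The productive service is at most $F$ by~\eqref{eq:total}, and the wasted
  service is at most $2F$ by Property~I.
\end{proof}

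Next, we observe that \off cannot have many long jobs alive simultaneously.

\begin{lemma}\label{lem:crowd}
  For every time $t$ and every $y>0$, at most $2\sqrt{F/y}$ jobs satisfy both
  $r_j\le t\le C^*_j$ and $p_j\ge y$.
\end{lemma}

\begin{proof}
  Let $f_1\le\dots\le f_h$ be the flow times of these jobs in \off. The first
  $i$ of them receive all their service from \off within $[t-f_i,t+f_i]$. By
  Property~III, $2f_i\ge iy$. Hence, $F\ge\sum_{i=1}^h iy/2\ge h^2y/4$.
\end{proof}

\section{A deterministic algorithm with competitive ratio $O(\sqrt n)$}
\label{sec:upper}

In this section, we define \freeze and bound its total flow time. The algorithm
starts from scratch whenever its last alive job is completed. We therefore
consider a single \emph{busy period}, beginning at time~$0$, until
Theorem~\ref{thm:upper}. We apply Section~\ref{sec:compare} to the jobs of this
period, with \freeze in the role of \alg. Table~\ref{tab:notation} lists the
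notation.

\begin{table}[t]
\caption{Notation for Section~\ref{sec:upper}}\label{tab:notation}
\begin{center}
\begin{tabular}{|c|l|}
\hline
Symbol & Meaning\\
\hline\hline
$F$ & The total flow time of the offline schedule \off.\\ \hline
$q_j(t)$ & The debt of job $j$ at time $t$.\\ \hline
$k$ & A level; always a power of two.\\ \hline
$v_k$ & The clock of level $k$.\\ \hline
$G$ & The estimate kept by the algorithm; initially $G_0$.\\ \hline
$\kappa$ & The largest closed level, or $0$ if all levels are open.\\ \hline
$m$ & The number of jobs being served.\\ \hline
$N$ & The number of alive jobs.\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{Describing the algorithm}

The algorithm has \emph{levels} $k=1,2,4,\dots$ Level $k$ is created, and
begins its first \emph{round}, just after the arrival of the $k$th job.
Whenever level $k$ begins a round, it becomes \emph{open} and its \emph{clock}
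$v_k$ is set to~$0$. The jobs alive at that moment are \emph{old} for level $k$
during the round, and those that arrive later in the round are \emph{new} for
it. The levels share one estimate $G>0$, whose initial value is specified
below. There are four rules.

\begin{enumerate}
\item \textbf{Serving.} Let $\kappa$ be the largest closed level. The capacity
  is divided equally among the alive jobs that are new for $\kappa$. If no level
  is closed, then $\kappa=0$, and the capacity is divided equally among all
  alive jobs. Let $m$ be the number of jobs served.
\item \textbf{Updating.} The clock of each level $k>\kappa$ runs at rate $1/m$,
  and the other clocks stand still. The estimate $G$ never decreases, and it
  increases only as much as is needed to keep $G\ge k^2v_k$ for all levels $k$.
\item \textbf{Closing.} An open level $k$ becomes \emph{closed} as soon as
  $k^2v_k=G$ and at most $99k$ of its old jobs are alive. It stays closed for
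  the rest of its round.
\item \textbf{Restarting.} As soon as some closed level $k$ has fewer than $k$
  alive new jobs, the smallest such level $k$ \emph{triggers a restart}: all
  levels $k'\ge k$ begin a new round.
\end{enumerate}

Simultaneous events are handled one after another: first completions, then
arrivals, one at a time, then Rule~3, and finally Rule~4.

It remains to choose the initial estimate. Let $n_0$ be the number of jobs
released at time~$0$, and let $t_1>0$ be the next time at which a job arrives or
is completed. We use
\[
  G_0=n_0t_1 .
\]
This can be done online, although $t_1$ is not known in advance. Indeed, at a
time $t<t_1$, every existing level satisfies
$k^2v_k\le n_0^2\cdot t/n_0<G_0$. So the algorithm simply keeps all levels open
until time $t_1$, and it learns $G_0$ before it needs it.

The schedule is well defined. At all times, some job has a share of at least
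$1/n$, so the busy period is finite. There are at most $1+\log_2 n$ levels, and
level $k$ cannot close earlier than $G_0/k^2$ time units into a round. Hence,
Rules~3 and~4 are applied only finitely often.

We write $G(t)$, $m(t)$, and so on for the values at time $t$. The following
lemma collects the immediate consequences of the rules.

\begin{lemma}\label{lem:basic}
  The algorithm has the following properties.
  \begin{itemize}
  \item[(a)] An alive job that is new for some level is new for all smaller
    levels.
  \item[(b)] When level $k$ triggers a restart, at most $100k$ jobs are alive.
    In every round of level $k$, at most $100k$ jobs are old for it.
  \item[(c)] Between events, $m\ge\kappa$ and $N\le 100m$.
  \item[(d)] A job that is old for level $k$ is served only while $v_k$ runs,
    and then its share equals the rate of $v_k$.
  \end{itemize}
\end{lemma}

\begin{proof}
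  Levels are created in increasing order, and a restart of a level includes all
  larger levels. Thus, the current round of a level began no earlier than those
  of the smaller levels. This gives~(a).

  A level $k$ that triggers a restart has at most $99k$ alive old jobs and fewer
  than $k$ alive new jobs. A round of level $k$ begins either at its creation,
  when at most $k$ jobs are alive, or at a restart triggered by a level
  $k'\le k$. This gives~(b).

  By Rule~4, $m\ge\kappa$. The alive jobs that are not served are old for the
  closed level $\kappa$, so there are at most $99\kappa$ of them. This gives~(c).

  Finally, if $\kappa\ge k$, then all served jobs are new for $k$, by~(a). If
  $\kappa<k$, then $v_k$ runs at rate $1/m$. This gives~(d).
\end{proof}

\subsection{Bounding the debts of the new jobs}

We show that, during a round of level $k$, almost all of the capacity is spent
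productively on its new jobs. As a consequence, few of them can have a large
debt.

\begin{lemma}\label{lem:debt}
  Let $t$ be a time in a round of level $k$, and let $y>0$. Among the new jobs
  of this round that are released by time $t$, the number with $q_j(t)\ge y$ is
  at most
  \[
    \frac{101\,G(t)+2F}{ky}+2\sqrt{\frac Fy}.
  \]
\end{lemma}

\begin{proof}
  Let $s$ be the time at which the round begins, and let $J$ be the set of its
  new jobs released by time $t$, including those already completed. The
  algorithm gives service $t-s$ during $[s,t]$. Any part of it that is not
  productive service to $J$ is of at least one of the following three kinds.
  \begin{itemize}
  \item Service to old jobs. By Lemma~\ref{lem:basic}(b) and~(d), there are at
    most $100k$ old jobs, and each receives at most $v_k(t)\le G(t)/k^2$. The
    total is at most $100\,G(t)/k$.
  \item Service given while $m<k$. At such times, $\kappa<k$ by
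    Lemma~\ref{lem:basic}(c), so $v_k$ runs at a rate greater than $1/k$. The
    total is at most $k\,v_k(t)\le G(t)/k$.
  \item Wasted service given while $m\ge k$. At such times, all shares are at
    most $1/k$. By Property~I, the total is at most $2F/k$.
  \end{itemize}
  Let $\Lambda=(101\,G(t)+2F)/k$. Then $J$ receives productive service at least
  $t-s-\Lambda$ by time $t$.

  By Property~II, all of this service goes to
  $J^*=\{j\in J: C^*_j\le t\}$. The jobs of $J^*$ are released at time $s$ or
  later, and \off completes them by time $t$. Hence, Property~III gives
  $\sum_{j\in J^*}p_j\le t-s$. Subtracting, we obtain
  \[
    \sum_{j\in J^*}q_j(t)\le\Lambda .
  \]
  So at most $\Lambda/y$ jobs of $J^*$ have debt at least $y$. A job of
  $J\setminus J^*$ with debt at least $y$ satisfies $r_j\le t<C^*_j$ and
  $p_j\ge y$. By Lemma~\ref{lem:crowd}, there are at most $2\sqrt{F/y}$ such
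  jobs.
\end{proof}

\subsection{Bounding the estimate}

To use Lemma~\ref{lem:debt}, we must know that $G$ stays within a constant
factor of $F$. We begin with its initial value.

\begin{lemma}\label{lem:initial}
  We have $G_0\le16F$.
\end{lemma}

\begin{proof}
  Each of the first $n_0$ jobs has share $1/n_0$ throughout $[0,t_1)$. By
  Property~I, at most $4F/t_1$ of them waste at least half of this time. Each of
  the others has $p_j\ge t_1/(2n_0)$. By Lemma~\ref{lem:crowd}, applied at
  time~$0$,
  \[
    n_0\le\frac{4F}{t_1}+2\sqrt{\frac{2Fn_0}{t_1}},
    \qquad\text{that is,}\qquad
    1\le\frac{4F}{G_0}+2\sqrt{\frac{2F}{G_0}} .
  \]
  If $G_0>16F$, the right-hand side is less than $1/4+1/\sqrt2<1$.
\end{proof}

In the next proof, it matters that Lemma~\ref{lem:debt} involves the value of
$G$ at the time under consideration, and not its final value.

\begin{lemma}\label{lem:estimate}
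  At all times, $G\le16F$.
\end{lemma}

\begin{proof}
  Suppose not. By Lemma~\ref{lem:initial}, there is then a time $t$, strictly
  between two events, at which $G(t)>16F$ and $G$ is increasing. Thus, some open
  level $k$ has $k^2v_k(t)=G(t)$. Since Rule~3 does not close this level, more
  than $99k$ of its old jobs are alive at time $t$. We follow these jobs back
  through twenty rounds, and then show that they receive more service than their
  debts allow.

  \textbf{Step 1: Many jobs survive twenty rounds.}
  Let $R_0$ be the current round of level $k$, let $R_1$ be the previous one,
  and so on. Let $X_i$ be the set of jobs that are old in $R_i$ and still alive
  at time $t$. We claim that, for $0\le i\le20$, the round $R_i$ exists,
  $|X_i|>(99-i)k$, and $R_i$ began with a restart triggered by level $k$ itself.

  We know that $|X_0|>99k$. Assume that $R_i$ exists and that
  $|X_i|>(99-i)k\ge79k$. At most $k$ jobs are alive when level $k$ is created.
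  By Lemma~\ref{lem:basic}(b), at most $50k$ jobs are alive when a smaller level
  triggers a restart. So $R_i$ began with a restart triggered by level $k$.
  Therefore, $R_{i+1}$ exists, and at its end, level $k$ was closed and had fewer
  than $k$ alive new jobs. This gives $|X_{i+1}|>|X_i|-k$, and the claim follows
  by induction.

  Let $t_0$ be the beginning of $R_{20}$. By the claim, no level smaller than $k$
  begins a round between the beginning of $R_{20}$ and time $t$. If $k\ge2$, let
  $X$ be the set of jobs in $X_{20}$ that are new for level $k/2$. If $k=1$, let
  $X=X_{20}$. By Lemma~\ref{lem:basic}(b), we have removed at most $50k$ jobs, so
  \begin{equation}\label{eq:many}
    |X|>29k .
  \end{equation}

  \textbf{Step 2: The surviving jobs receive much service.}
  Throughout $[t_0,t]$, the jobs of $X$ are alive and old for level $k$. By
  Lemma~\ref{lem:basic}(a), they are new for all smaller levels. Hence, all of
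  them are served when $\kappa<k$, which is exactly when $v_k$ runs, and none of
  them is served at any other time. Each of them therefore receives the same
  service $z$ during $[t_0,t]$, namely the total advance of the clock in
  $R_{20},\dots,R_0$. Level $k$ closed in each of $R_{20},\dots,R_1$, so in each
  of these rounds the clock reached at least $G(t_0)/k^2$. In $R_0$, it has
  reached $G(t)/k^2$. Thus,
  \begin{equation}\label{eq:z}
    z\ge\frac{20\,G(t_0)}{k^2}
    \qquad\text{and}\qquad
    z>\frac{16F}{k^2}.
  \end{equation}

  \textbf{Step 3: Few jobs can receive this much service.}
  The jobs of $X$ are served together during $[t_0,t]$, so their shares are less
  than $1/k$. By Property~I, their wasted service in this interval is at most
  $2F/k$ in total. By~\eqref{eq:z}, the number of them that waste service at
  least $z/2$ is at most $4F/(kz)<k/4$.

  Each remaining job of $X$ has $q_j(t_0)\ge z/2$. If $k\ge2$, we apply
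  Lemma~\ref{lem:debt} to level $k/2$ at time $t_0$, with $y=z/2$.
  By~\eqref{eq:z}, the number of remaining jobs is at most
  \[
    \frac{404\,G(t_0)}{kz}+\frac{8F}{kz}+2\sqrt{\frac{2F}{z}}
    \;\le\;\frac{404}{20}\,k+\frac k2+\frac{k}{\sqrt2}\;<\;22k .
  \]
  If $k=1$, their number is at most $2F/z<1$, by~\eqref{eq:total}
  and~\eqref{eq:z}. In both cases, $|X|<23k$, which contradicts~\eqref{eq:many}.
\end{proof}

\subsection{Adding up the flow time}

The two preceding subsections give the following invariant.

\begin{lemma}\label{lem:profile}
  For every power of two $k$ and at all times, at most $128k$ alive jobs have
  debt at least $64F/k^2$.
\end{lemma}

\begin{proof}
  If level $k$ does not yet exist, fewer than $k$ jobs are alive. Otherwise, at
  most $100k$ alive jobs are old for it. By Lemmas~\ref{lem:debt}
  and~\ref{lem:estimate}, the number of new jobs with debt at least $64F/k^2$ is
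  at most $1618k/64+k/4<26k$.
\end{proof}

\begin{theorem}\label{thm:upper}
  The deterministic non-clairvoyant algorithm \freeze is
  $O(\sqrt n)$-competitive for total flow time with arbitrary speedup curves.
\end{theorem}

\begin{proof}
  First consider one busy period, which contains at most $n$ jobs. By
  Lemma~\ref{lem:basic}(c), the total flow time of these jobs is
  \[
    \int N(t)\,dt\le100\int m(t)\,dt .
  \]
  Let $K$ be the power of two with $\sqrt n\le K<2\sqrt n$. Let $b(t)$ be the
  number of served jobs for which the moment $t$ is wasted. We split the last
  integral into three parts.

  \textbf{Case 1:} $m(t)<256K$. By Lemma~\ref{lem:length}, the busy period has
  length at most $3F$. So these times contribute at most $768KF$.

  \textbf{Case 2:} $m(t)\ge256K$ and $b(t)\ge m(t)/4$. By Property~I, these times
  contribute at most $4\int b(t)\,dt\le8F$.

  \textbf{Case 3:} $m(t)\ge256K$ and $b(t)<m(t)/4$. For each power of two
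  $k\ge K$, let $U_k$ be the set of these times with $256k\le m(t)<512k$, and let
  $y=64F/k^2$. By Lemma~\ref{lem:profile}, at a time in $U_k$, at most half of
  the served jobs have debt at least $y$. Hence, at least a quarter of the
  capacity is spent productively on jobs with debt less than $y$. A job can
  receive at most $y$ productive service while its debt is less than $y$. The
  measure of $U_k$ is therefore at most $4ny$, and the times of this case
  contribute at most
  \[
    \sum_{k=K,2K,4K,\dots}512k\cdot\frac{256\,nF}{k^2}=\frac{2^{18}\,nF}{K}.
  \]

  Each of the three contributions is $O(\sqrt n)\cdot F$.

  For a general input $\sigma$, take any schedule \off that completes all jobs.
  Restrict it in turn to the jobs of each busy period of \freeze, and add the
  resulting bounds. The total flow time of \freeze is at most $O(\sqrt n)$ times
  that of \off. Taking the infimum over \off proves the theorem.
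\end{proof}

\section{Randomization and advice of size $o(\sqrt n)$ do not help}
\label{sec:lower}

In this section, we show that the order of magnitude in
Theorem~\ref{thm:upper} cannot be improved. For randomized algorithms, this is
due to Edmonds~\cite{Edmonds00}, as is the idea of hiding sequential jobs in a
stream of parallel ones. We arrange the argument so that it covers advice as
well. An algorithm with $b$ bits of \emph{advice} receives, before the first job
arrives, a string of $b$ bits chosen by an oracle that knows the entire input.

Fix an integer $\ell>4$. The input consists of $3\ell$ \emph{blocks}, numbered
from~$0$. Block $i$ has $\ell+1$ jobs, released at the times
\[
  i\ell+\frac{h\ell}{\ell+1},\qquad h=0,1,\dots,\ell .
\]
In each block, one job is chosen uniformly and independently at random to be
\emph{special}. A special job has one sequential phase of work $2\ell$. Every
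other job has one parallel phase of work~$1$. There are $3\ell(\ell+1)$ jobs in
total.

\begin{lemma}\label{lem:lowopt}
  For every outcome $\sigma$, we have $\opt(\sigma)\le15\ell^2$.
\end{lemma}

\begin{proof}
  For $1\le h\le\ell$, the $h$th parallel job of block $i$ is released in
  $[i\ell+h-2,\,i\ell+h]$. Give it the full capacity during
  $[i\ell+h,\,i\ell+h+1)$. These intervals are disjoint, and each parallel job
  has flow time at most~$3$. Each special job has flow time $2\ell$. So each
  block costs at most $5\ell$.
\end{proof}

\begin{lemma}\label{lem:lowalg}
  For every deterministic non-clairvoyant algorithm \alg, we have
  $\alg(\sigma)\ge\ell^2(\ell-4)/12$ with probability at least $1-e^{-\ell/8}$.
\end{lemma}

\begin{proof}
  Call block $i$ \emph{wasteful} if its special job receives service at least~$1$
  by time $(i+2)\ell$. Call it \emph{slow} if at least $\ell/2$ of its jobs have
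  flow time at least $\ell$. Both properties are determined by the schedule before
  time $(i+2)\ell$, and hence by the choices in blocks $0,\dots,i+1$.

  Fix the choices in all blocks other than $i$. Consider the \emph{reference run}
  of \alg in which all $\ell+1$ jobs of block $i$ are parallel with work~$1$. Let
  $Q$ be the set of jobs of this block that are completed by time $(i+2)\ell$ in
  the reference run. A special job of block $i$ is never completed before time
  $(i+2)\ell$. So the actual run agrees with the reference run until that time, or
  until the job chosen as special is completed in the reference run, if this is
  earlier. If the special job belongs to $Q$, the block is therefore wasteful. If
  it does not, then all jobs of the block outside $Q$ have flow time at least
  $\ell$. Thus, if $|Q|\ge(\ell+1)/2$, the block is wasteful with probability at
  least $1/2$, and otherwise it is slow with probability at least $1/2$.

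  Now fix the choices in the odd blocks, and reveal those in the $\ell$ blocks
  $0,2,\dots,2\ell-2$ one by one. Conditioned on the earlier ones, each of these
  blocks is wasteful or slow with probability at least $1/2$. Let $u$ of them be
  wasteful and $s$ of them be slow. Then $u+s$ stochastically dominates a binomial
  variable with parameters $\ell$ and $1/2$. By Hoeffding's inequality,
  $u+s\ge\ell/4$ with probability at least $1-e^{-\ell/8}$.

  At any time $t\in[2\ell^2,3\ell^2)$, at least $t-1$ parallel jobs have been
  released, and they have received service at most $t-u$. So at least $u-1$ of
  them are alive, which gives $\alg(\sigma)\ge\ell^2(u-1)$. The slow blocks give
  $\alg(\sigma)\ge s\ell^2/2$. Adding the first inequality to twice the second, we
  obtain $3\alg(\sigma)\ge\ell^2(u+s-1)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:lower}
  Every randomized non-clairvoyant algorithm with $o(\sqrt n)$ bits of advice has
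  competitive ratio $\Omega(\sqrt n)$.
\end{theorem}

\begin{proof}
  Let $\ell$ be the largest integer with $3\ell(\ell+1)\le n$. For sufficiently
  large $n$, the number $b$ of advice bits is at most $\ell/8-1$. Once the random
  bits are fixed, each advice string defines a deterministic algorithm. By
  Lemma~\ref{lem:lowalg} and a union bound, all $2^b$ of these algorithms have
  cost at least $\ell^2(\ell-4)/12$ with probability at least
  $1-2^be^{-\ell/8}\ge1/2$. Averaging over the random bits, we find an input on
  which the expected cost is at least $\ell^2(\ell-4)/24$, however the advice is
  chosen. By Lemma~\ref{lem:lowopt}, the ratio on this input is at least
  $(\ell-4)/360=\Omega(\sqrt n)$.
\end{proof}

\section{Concluding remarks}

By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the optimal competitive ratio
for non-clairvoyant total flow time with arbitrary speedup curves is
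$\Theta(\sqrt n)$, for both deterministic and randomized algorithms. The optimal
order is attained by an algorithm that always shares the processors equally
among a constant fraction of the alive jobs.

Our analysis counts jobs, so it does not directly handle weights. Is
$O(\sqrt n)$ achievable for weighted flow time with speedup curves? How much
advice is needed to obtain a polylogarithmic ratio?

\end{document}
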